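# Persistence and Modes Inference beyond the μ-reach: an Integral Test and Minimax Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which discontinuities are compatible with inferring the persistence diagrams and the modes of a piecewise α-Hölder density on $[0,1]^d$. Known rates require the discontinuity set to have positive μ-reach, which excludes cusps. We allow an arbitrary nondecreasing lower bound $\chi$ on its critical function, and prove that uniformly consistent estimation is possible, in all homological degrees, if and only if $\Phi(s)=\int_0^s du/\chi(u)$ is finite. Up to logarithmic factors, the minimax rate is governed by $\Phi$ for the modes and by $\Phi\circ\Phi$ for the diagram. For cusps of order $p>1$ and $d\ge3$, the rates are exactly $n^{-\alpha/(2\alpha+pd)}$ for the heights of the modes and $n^{-\alpha/(2\alpha+p^2d)}$ for the diagram, with no logarithm.

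## 1 Introduction

The estimation of a single mode has been studied since Parzen [20], and its minimax theory is well understood [2]. For several modes, optimal rates were obtained in [12, 17] under continuity and saliency conditions. Persistent homology gives a common language for such questions. In degree zero, the persistence diagram of the superlevel sets records the height and the prominence of each mode. In higher degrees, it records loops and cavities.

For Hölder functions, the diagram is estimated optimally by plugging in a sup-norm estimator [6]. This argument is unavailable when the function jumps, and Bobrowski, Mukherjee and Taylor [4] proposed image persistence as an alternative. Rates in the presence of jumps are due to Henneuse, in three settings:

- piecewise Hölder signals whose discontinuities have positive reach [14];
- piecewise constant signals under a positive μ-reach condition [15];
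- piecewise Hölder densities under the same μ-reach condition, in degree zero [16].

In the last setting, the diagram and the heights of the modes are both estimated at the usual rate $(\log n/n)^{\alpha/(2\alpha+d)}$. Higher degrees are left open there.

Positive μ-reach permits corners and junctions, but it already fails for two tangent balls. The next condition in the standard hierarchy of geometric inference is positive weak feature size [8], which holds for every compact semialgebraic set. One would like to know where, between these two conditions, topological inference becomes impossible, and what it costs before that point. In level set estimation, thin parts are usually excluded by assumption [19]. Steinwart [21] allows them, through a thickness exponent, when estimating the first split of the cluster tree. We know of no minimax result for persistence diagrams of densities beyond positive μ-reach.

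### Contribution

We keep the framework of [16], but replace the constant μ by a function $\chi(s)$ of the distance $s$ to the discontinuities. Let $\Phi(s)=\int_0^s du/\chi(u)$. We show that the diagram can be estimated with uniform consistency exactly when $\Phi$ is finite. In that case, up to logarithms, the minimax risks are

$$\inf_h\Big\{\Phi(\Phi(h))^\alpha+\frac1{\sqrt{nh^d}}\Big\}\ \text{ for the diagram},\qquad \inf_h\Big\{\Phi(h)^\alpha+\frac1{\sqrt{nh^d}}\Big\}\ \text{ for the heights of the modes}.$$

These formulas hold up to constants when $d\geq3$ and $\chi(s)=O(1/\log(1/s))$. The upper bound holds in all degrees, so the case $\chi\equiv\mu$ also answers the question on higher degrees in [16].

Here is why $\Phi$ appears twice. A horn of width $h$ can have length $\Phi(h)$, and the sample cannot see it. It may therefore land, unnoticed, on either side of a crevice of width $\Phi(h)$. Such a crevice can have depth $\Phi(\Phi(h))$. The landing side decides the order in which components merge, and it changes a prominence by $\Phi(\Phi(h))^\alpha$.

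Our procedure has three steps:

- Average the histogram along short chains of adjacent cubes. This removes the usual logarithm.
- Thicken the superlevel sets of these averages at two radii.
- Compute the image persistence of the smaller filtration in the larger one.

The third step follows [4, 11, 15]. Our flows are built as in [18, 10]. The new geometric step is to concatenate the flows of different unions of pieces, so that their number does not affect the error. The lower bounds use unpredictable paths [3, 13], which were brought to detection problems in [1]. We turn such paths into boundaries with a prescribed critical function.

Section 2 recalls the background and Section 3 defines the model. Section 4 gives the procedures and the results, which are proved in Section 5. Technical lemmas are proved in the appendices.

## 2 Background

Throughout, $d\ge2$, $Q=[0,1]^d$, $|\cdot|$ is the Euclidean norm, and boundaries are taken in $\mathbb R^d$.

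### 2.1 Distance function, generalized gradient and critical function

Let $K$ be closed, let $d_K$ be the distance to $K$, and write $K^s=\{x\in Q:d_K(x)\le s\}$. For $x\notin K$, the **normals** of $K$ at $x$ are the vectors $(x-q)/|x-q|$, where $q$ is a point of $K$ nearest to $x$. The **generalized gradient** $\nabla_K(x)$ is the point of least norm in their convex hull. It satisfies

$$|\nabla_K(x)|=\max_{|v|\le1}\ \min_{\nu\text{ normal}}\langle v,\nu\rangle\ \ge\ \limsup_{x'\to x}\frac{d_K(x')-d_K(x)}{|x'-x|}.\tag{1}$$

The **critical function** [8] of a compact set $K$ is $s\mapsto\inf\{|\nabla_K(x)|:d_K(x)=s\}$. Positive μ-reach means that it is at least μ near zero. Positive weak feature size means that it is positive near zero.

A **profile** is a continuous nondecreasing function $\chi:(0,\infty)\to(0,1]$. The function $\Phi(s)=\int_0^sdu/\chi(u)$ is either identically infinite, or finite and concave. In the finite case,

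$$\Phi(s)\ge s/\chi(s)\ge s,\qquad \Phi(ts)\le t\,\Phi(s)\quad(t\ge1).\tag{2}$$

### 2.2 Filtration, persistence module and persistence diagram

Let $\mathcal F_\lambda=\{x\in Q:f(x)\ge\lambda\}$, and let $H_k$ be singular homology over a fixed field. The spaces $H_k(\mathcal F_\lambda)$ and the maps induced by inclusion form a persistence module. It is **q-tame** if all maps between distinct levels have finite rank, and it then has a diagram $\operatorname{dgm}_k(f)$. We write $\operatorname{dgm}(f)$ for the family of all degrees, and $d_b$ for the bottleneck distance, maximized over the degrees. The lengths of the bars of $\operatorname{dgm}_0(f)$ are the **prominences**.

We use the algebraic stability theorem [9]: two q-tame modules that are $\varepsilon$-interleaved have diagrams at bottleneck distance at most $\varepsilon$. In particular, $d_b(\operatorname{dgm}(f),\operatorname{dgm}(g))\le\|f-g\|_\infty$ for q-tame $f$ and $g$.

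## 3 Framework

We observe $n\ge13$ independent points with density $f$ on $Q$. Fix $L,R>0$, $\alpha\in(0,1]$ and a profile $\chi$.

- **A1.** There are disjoint nonempty open sets $M_1,\dots,M_l\subset(0,1)^d$ whose closures cover $Q$. On $M_i$, $f$ agrees with a function $f_i$ satisfying $|f_i(x)-f_i(x')|\le L|x-x'|^\alpha$ on $Q$.
- **A2.** $f(x)=\max\{f_i(x):x\in\overline M_i\}$ for all $x\in Q$.
- **A3.** For every nonempty $I\subset\{1,\dots,l\}$, the set $K=\bigcup_{i\in I}\partial M_i$ satisfies
$$|\nabla_K(x)|\ge\chi(d_K(x))\quad\text{for all }x\in Q\text{ with }0<d_K(x)<R.$$

We call this class $S(\chi)$. For $\chi\equiv\mu$ it is the class of [16], since Hölder functions extend from $M_i$ to $Q$. Because $|\nabla_K|$ is lower semicontinuous, A3 holds for some $\chi$ and $R$ whenever the sets $K$ have positive weak feature size.

By A2, $f$ is upper semicontinuous. The gradient $\nabla_{\partial M_i}$ vanishes at a deepest point of $M_i$, so each piece contains a ball of radius $R$. As $f$ is a density, A1 then gives $f\le\kappa$ for some $\kappa=\kappa(d,L,R)$.

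For modes, we add the separation condition of [16].

- **A4.** If $x$ is a local maximum of $f$, then $f(x')\le f(x)-C|x-x'|^\alpha$ for all $x'\in Q$ with $|x-x'|\le h_0$.

The resulting class is $S(\chi,C,h_0)$.

**Rates.** Let $\Phi_1=\Phi$ and $\Phi_2=\Phi\circ\Phi$. For $j\in\{1,2\}$ and $t\geq1$, let $h_j(t)$ solve $\Phi_j(h)^\alpha=(th^d)^{-1/2}$, and put

$$\varepsilon_j(t)=\min\{1,\Phi_j(h_j(t))^\alpha\}.$$

If $\Phi\equiv\infty$, put $\varepsilon_j\equiv1$. Logarithmic corrections are collected in

$$n^-=\frac n{1+\chi(n^{-1/(2d+4)})\log n},\qquad n^+=\begin{cases}n&d\ge3,\\ n\log^2n&d=2.\end{cases}$$

The lower bounds assume the normalization

$$\chi\le\frac1{200\sqrt d},\qquad R\le10^{-3}.\tag{3}$$

Since A3 involves $\chi$ only on $(0,R)$, for a profile vanishing at zero this amounts to taking $R$ small. The letters $A$ and $c$ denote large and small positive constants. They never depend on $n$ or $\chi$, except in Appendix D.

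## 4 Procedures and results

### 4.1 Persistence diagram estimation

Let $1/h$ and $m$ be positive integers, and let $r>0$. Divide $Q$ into closed cubes of side $h$. A **chain** is the union of $m$ distinct cubes, each meeting the next. For a chain $P$, let

$$\hat f(P)=\frac{\#\{\text{observations in }P\}}{nmh^d},\qquad Z_\lambda=\bigcup\{P:\hat f(P)\ge\lambda\}.$$

Let $\widehat{\mathcal F}_\lambda$ be the union of the cubes meeting $Z_\lambda^{r}$, and $\widehat{\mathcal F}'_\lambda$ the union of those meeting $Z_\lambda^{4r}$. The estimator $\widehat{\operatorname{dgm}}$ consists of the diagrams of the modules

$$\widehat{\mathbb V}_\lambda=\operatorname{im}\big(H_k(\widehat{\mathcal F}_\lambda)\to H_k(\widehat{\mathcal F}'_\lambda)\big).$$

Its error is controlled by $N=\max_P|\hat f(P)-\mathbb E\hat f(P)|$.

**Proposition 4.1.** *Suppose that $\Phi$ is finite. Every $f\in S(\chi)$ is q-tame in all degrees. If*

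$$\max\{5\sqrt d\,\Phi(h),\ m\sqrt d\,h\}\le r\le R/12,\tag{4}$$

*then $d_b(\widehat{\operatorname{dgm}},\operatorname{dgm}(f))\le N+32L\,\Phi(r)^\alpha$.*

**Calibration.** With $j=2$ for diagrams and $j=1$ for modes, take

$$h=\frac{1}{\lceil1/h_j(n^-)\rceil},\qquad r=5\sqrt d\,\Phi(h),\qquad m=\min\{\lceil\log n\rceil,\lfloor\Phi(h)/h\rfloor\}.\tag{5}$$

We call the calibration **admissible** if $r\le R/12$ and $\varepsilon_j(n^-)<1$. This holds for all large $n$. Otherwise the rate is bounded below by a constant, and we return the diagram of the uniform density.

**Computation.** There are at most $h^{-d}3^{dm}$ chains, and both filtrations are cubical. With the algorithm of [11], the estimator takes time polynomial in $n$ for fixed $d$.

**Theorem 4.2.** *Suppose that $\Phi$ is finite. There is $A=A(d,L,R)$ such that, for every $f\in S(\chi)$,*

$$d_b(\widehat{\operatorname{dgm}},\operatorname{dgm}(f))\le A\,\varepsilon_2(n^-),$$

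*both in expectation and with probability at least $1-1/n$.*

The matching lower bound already holds in degree zero.

**Theorem 4.3.** *Assume (3). There is $c=c(d,L)$ such that, for every estimator $\widehat D$, some q-tame $f\in S(\chi)$ satisfies*

$$\mathbb P_f\big(d_b(\widehat D,\operatorname{dgm}_0(f))\ge c\,\varepsilon_2(n^+)\big)\ge2/5.$$

*Moreover, every estimator of the number of bars of $\operatorname{dgm}_0(f)$ is wrong with probability at least $2/5$ for some q-tame $f\in S(\chi)$ whose prominences are all at least $c\,\varepsilon_2(n^+)$.*

Since $\varepsilon_2(t)\to0$ exactly when $\Phi$ is finite, we obtain the announced test.

**Corollary 4.4.** *Under (3), a uniformly consistent estimator of the persistence diagram exists on the q-tame members of $S(\chi)$ if and only if*

$$\int_0^1\frac{ds}{\chi(s)}<\infty.$$

In particular, a lower bound on the weak feature size is not enough. Three families illustrate the rates.

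- **Corners.** For $\chi\equiv\mu$, we have $\varepsilon_2(t)=\min\{1,(\mu^{2d}t)^{-\alpha/(2\alpha+d)}\}$. The rate of [16] thus holds in all degrees. Up to logarithms, the price of a small μ is a factor $\mu^{2d}$ in the sample size.
- **Cusps.** Let $\chi(s)=\mu\min(s,1)^{1-1/p}$ with $p>1$. This is the order of the critical function of the boundary of a cusp $\{|z|\le y^p\}$. Then $n^-\asymp n$ and $\varepsilon_j(t)\asymp t^{-\alpha/(2\alpha+p^jd)}$. For $d\ge3$, the minimax risk is of exact order $n^{-\alpha/(2\alpha+p^2d)}$.
- **The borderline.** If $\chi(s)=s\log^{1+b}(1/s)$ near zero, the minimax risk is of order $(\log\log n)^{-\alpha b}$ for $b>0$. It does not tend to zero for $b=0$.

Every subanalytic partition satisfies A3 with a cusp profile. This gives a result in which no geometric or analytic parameter has to be known.

**Corollary 4.5.** *There is a single estimator $\widehat D_n$ with the following property. For every density satisfying A1 and A2 with subanalytic pieces, for any $L$ and $\alpha$, there is $\theta>0$ such that $\mathbb P_f(d_b(\widehat D_n,\operatorname{dgm}(f))>n^{-\theta})\to0$.*

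### 4.2 Multiple modes estimation

Use (5) with $j=1$, and set

$$\hat g(x)=\max\{\hat f(P):d_P(x)\le r\},\qquad \bar e=A_0\,\varepsilon_1(n^-),\qquad D=2r+(5\bar e/C)^{1/\alpha},$$

where $A_0=A_0(d,L,R)$ is large. As in [7], we compare a point with its surroundings. Call $x\in Q$ a **candidate** if it maximizes $\hat g$ on $\overline B(x,2D)\cap Q$, and if $\hat g(x)>\hat g(x')+2\bar e$ for all $x'\in Q$ with $|x'-x|=2D$. Choose a maximal family of candidates at mutual distances greater than $2D$. These points $\hat x_i$ estimate the modes, and the values $\hat g(\hat x_i)$ estimate their heights.

**Theorem 4.6.** *Suppose that $\Phi$ is finite and the calibration is admissible. There is $A=A(d,L,R,\alpha,C)$ with the following property. If $f\in S(\chi,C,h_0)$ and $h_0\ge A\varepsilon_1(n^-)^{1/\alpha}$, then with probability at least $1-1/n$ the points $\hat x_i$ are in bijection with the modes $x_i$, and*

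$$|\hat x_i-x_i|\le A\,\varepsilon_1(n^-)^{1/\alpha},\qquad|\hat g(\hat x_i)-f(x_i)|\le A\,\varepsilon_1(n^-).$$

**Theorem 4.7.** *Assume (3). There is $c=c(d,L)$ such that the following holds for $C\le c$.*

1. *If $h_0\le c\,\varepsilon_1(n^+)^{1/\alpha}$, every test between the unimodal and the bimodal members of $S(\chi,C,h_0)$ has worst-case errors summing to at least $9/10$.*
2. *For any $h_0$, every estimator of the mode errs by at least $c\,\varepsilon_1(n^+)^{1/\alpha}$ with probability at least $2/5$, for some unimodal $f\in S(\chi,C,h_0)$. The same holds for the height, with error $c\,\varepsilon_1(n^+)$.*

Under A4, the critical value of the drop $Ch_0^\alpha$ around a mode is therefore $\varepsilon_1$. Suppose instead that we only know that all prominences are at least $\delta$. By Theorem 4.2, counting the estimated bars longer than $\delta/2$ succeeds once $\delta>4A\varepsilon_2(n^-)$. By Theorem 4.3, no method succeeds for $\delta\le c\varepsilon_2(n^+)$. Separation and prominence have the same critical exponent in the setting of [16]. With cusps, their thresholds differ by a power of $n$.

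## 5 Proofs of main results

### 5.1 Proof of Proposition 4.1 and Theorem 4.2

Here $\Phi$ is finite and $f\in S(\chi)$. Write $U_I=\bigcup_{i\in I}\overline M_i$.

#### 5.1.1 Ingredient 1: flows

**Lemma 5.1.**

*(a) For each nonempty $I$ there is a continuous semiflow $\varphi^I$ on $Q$, with speed at most one, which fixes $U_I$. Along it, $\Phi(d_{U_I})$ decreases at rate at least $1/2$ while $0<d_{U_I}\le R/2$.*

*(b) From each $x\in M_i$ with $d_{\partial M_i}(x)<R/2$ there starts a path in $M_i$, with speed at most one, along which $\Phi(d_{\partial M_i})$ increases at rate at least $1/2$ until $d_{\partial M_i}=R/2$.*

*Proof.* Let $K=\bigcup_{i\in I}\partial M_i$, and take $x_0\in Q$ with $0<d_K(x_0)<R$. The point $o=x_0-d_K(x_0)\nabla_K(x_0)$ lies in the convex hull of $K$, hence in $Q$. Nearest points depend upper semicontinuously on $x$. So, by A3, the field $v(x)=(o-x)/|o-x|$ satisfies

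$$\langle v(x),\nu\rangle<-\chi(d_K(x))/2\quad\text{for every normal }\nu\text{ at }x\tag{6}$$

in a neighborhood of $x_0$. A partition of unity gives a smooth field $v$ near $Q\cap\{0<d_K<R\}$, with $|v|\le1$ and (6). Every local field points towards a point of the convex set $Q$, so $Q$ is forward invariant.

Along a smooth path $x(t)$, the function $d_K(x(t))$ is Lipschitz. If $q$ is nearest to $x(t_0)$, then $|x(t)-q|$ touches it from above at $t_0$. Its derivative, where it exists, is therefore $\langle\dot x,\nu\rangle$ for any normal $\nu$. Following $-v$ with $I=\{i\}$ proves (b).

For (a), note that $d_{U_I}=d_K$ outside $U_I$. Multiply $v$ by a Lipschitz cutoff of $d_K$, equal to one up to $R/2$ and to zero beyond $3R/4$. Follow this field outside $U_I$, and stop on reaching $U_I$. A trajectory at distance $s\le R/2$ from $U_I$ has remaining length at most $2\Phi(s)$, which tends to zero with $s$. This gives continuity at and after the stopping time. Before that time, continuity is the usual dependence on initial conditions. ∎

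#### 5.1.2 Ingredient 2: inclusions between level sets

**Lemma 5.2.** *Assume (4) and let $e=N+L(2r)^\alpha$. For every $\lambda$,*

$$\mathcal F_\lambda\subset Z_{\lambda-e}^r,\qquad Z_\lambda\subset\mathcal F_{\lambda-e}^r.$$

*Proof.* A chain has diameter at most $r$, and $\mathbb E\hat f(P)$ is the mean of $f$ on $P$. This gives the second inclusion.

For the first, take $x\in\mathcal F_\lambda$, and $i$ with $x\in\overline M_i$ and $f_i(x)=f(x)$. Call $d_{\partial M_i}$ the depth. Start from a point of $M_i$ close to $x$. By Lemma 5.1(b), depth at least $2\sqrt dh$ is reached within length $2\Phi(2\sqrt dh)\le4\sqrt d\,\Phi(h)$, at a point $x_1$ with $|x_1-x|\le r$. Continue to a point $x_2$ of depth at least $R/2$.

The path from $x_1$ to $x_2$, together with $\overline B(x_2,R/4)$, is a connected set of depth greater than $\sqrt dh$. Every cube meeting it lies in $M_i$. It also contains a point at distance at least $R/4\ge3m\sqrt dh$ from $x_1$. A shortest sequence of these cubes joining the two points has at least $m$ terms. Its first $m$ terms form a chain $P\subset M_i$ containing $x_1$. All points of $P$ are within $2r$ of $x$, so $\hat f(P)\ge\lambda-e$. ∎

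#### 5.1.3 Ingredient 3: retracting the thickened level sets

A superlevel set is not a union of pieces, and the pieces relevant to it vary with the location. We handle this by lowering the level as the flow runs.

**Lemma 5.3.** *Let $0<s\le R/2$, $T=2\Phi(s)$ and $\delta=5L\Phi(s)^\alpha$. There are maps $\Psi_\lambda:\mathcal F_\lambda^s\times[0,T]\to Q$, jointly continuous in $(\lambda,x,t)$, such that:*

1. *$\Psi_\lambda(x,0)=x$ and $\Psi_\lambda(x,T)\in\mathcal F_{\lambda-\delta}$;*
2. *$\Psi_\lambda(x,t)=x$ for all $t$ if $x\in\mathcal F_\lambda$;*
3. *if $x\in\mathcal F_\lambda^{s'}$ with $s'\le s$, then $\Psi_\lambda(x,t)\in\mathcal F_{\lambda-\delta}^{s'}$ for all $t$.*

*Proof.* For the starting point $x$, define the nondecreasing family

$$I(t)=\{i:\ f_i(x)\ge\lambda-Ls^\alpha(1+t/T)\},\qquad0\le t\le T.$$

If $x\in\mathcal F_\lambda^{s'}$, then A1 and A2 give $d_{U_{I(0)}}(x)\le s'$. Let $x(t)=\Psi_\lambda(x,t)$ be the path that follows $\varphi^{I(t)}$ at time $t$.

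The time at which the index $i$ enters $I(\cdot)$ is continuous in $(\lambda,x)$. Hence so is the time $t_I$ spent in the state $I$ up to time $t$, jointly with $t$. Order all nonempty sets $I$ by cardinality, breaking ties in a fixed way. Then $x(t)$ is obtained by applying the maps $\varphi^I_{t_I}$ in this order, since the states not visited contribute the identity. This proves continuity.

The distance $u(t)$ from $x(t)$ to $U_{I(t)}$ can only drop when $I(t)$ grows. With Lemma 5.1(a), this gives

$$u(t)\le s',\qquad\Phi(u(t))\le(\Phi(s)-t/2)_+.$$

In particular, $u(T)=0$. Let $q\in\overline M_i$, with $i\in I(t)$, be a point of $U_{I(t)}$ nearest to $x(t)$. Then $|q-x|\le T+s\le3\Phi(s)$, so

$$f(q)\ge f_i(q)\ge\lambda-2Ls^\alpha-L(3\Phi(s))^\alpha\ge\lambda-\delta.$$

This proves 1 and 3. If $x\in\mathcal F_\lambda$, then $x\in U_{I(0)}$ and the path is constant. ∎

#### 5.1.4 Ingredient 4: concentration

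**Lemma 5.4.** *Suppose that $n(2h)^d\ge1$, and let $\sigma^2=(m+\log n)/(nmh^d)$. For $u\ge0$,*

$$\mathbb P\big(N>A(\sigma+\sigma^2)(1+u)\big)\le e^{-u}/n.$$

*For an admissible calibration (5), $N\le A\varepsilon_j(n^-)$ both in expectation and with probability at least $1-1/n$.*

*Proof.* The count in a chain is binomial with mean at most $\kappa nmh^d$. By Bernstein's inequality,

$$|\hat f(P)-\mathbb E\hat f(P)|\le\sqrt{\frac{2\kappa t}{nmh^d}}+\frac t{nmh^d}$$

except with probability $2e^{-t}$. Take $t=\log(2nh^{-d}3^{dm})+u\le A(m+\log n)(1+u)$ and sum over the chains.

Now use (5). We have $n^-\ge\sqrt n$ and $\Phi_j(h)\ge h$, so $h\le h_j(n^-)\le n^{-1/(2d+4)}$. Also $h\ge h_j(n^-)/2$, so admissibility gives $n(2h)^d\ge1$. By (2), $(m+\log n)/m\le2(1+\chi(h)\log n)$. Hence $\sigma^2\le2/(n^-h^d)\le2^{d+1}\varepsilon_j(n^-)^2$. ∎

#### 5.1.5 Assembling the ingredients

*Proof of Proposition 4.1.* For small $s$, a finite cubical complex lies between $\mathcal F_\lambda$ and $\mathcal F_\lambda^s$. By Lemma 5.3, the inclusion $\mathcal F_\lambda\subset\mathcal F_{\lambda-\delta}$ factors through this complex. Since $\delta\to0$ with $s$, the function $f$ is q-tame.

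Lemma 5.2 and $\sqrt dh\le r$ give

$$\mathcal F_{\lambda+e}\subset\widehat{\mathcal F}_\lambda\subset\mathcal F_{\lambda-e}^{3r},\qquad\mathcal F_{\lambda+e}^{3r}\subset\widehat{\mathcal F}'_\lambda\subset\mathcal F_{\lambda-e}^{6r}.\tag{7}$$

Apply Lemma 5.3 with $s=6r$. The inclusion and the map $\Psi_{\lambda-e}(\cdot,T)$ induce, respectively,

$$\psi_\lambda:H_k(\mathcal F_\lambda)\to\widehat{\mathbb V}_{\lambda-e},\qquad\phi_\lambda:\widehat{\mathbb V}_\lambda\to H_k(\mathcal F_{\lambda-e-\delta}).$$

The family $\psi$ is clearly a morphism. So is $\phi$: for $\lambda'<\lambda$, the maps $\Psi_{\tau-e}(\cdot,T)$, with $\tau\in[\lambda',\lambda]$, form a homotopy of maps from $\widehat{\mathcal F}'_\lambda$ into $\mathcal F_{\lambda'-e-\delta}$.

By property 2, $\phi\psi$ is the structure map of the true module. A class in $\widehat{\mathbb V}_\lambda$ is represented by a cycle in $\widehat{\mathcal F}_\lambda\subset\mathcal F^{3r}_{\lambda-e}$. By property 3 and (7), its homotopy under $\Psi_{\lambda-e}$ stays in

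$$\mathcal F_{\lambda-e-\delta}^{3r}\subset\widehat{\mathcal F}'_{\lambda-2e-\delta}.$$

So $\psi\phi$ is the structure map of $\widehat{\mathbb V}$. The modules are $(e+\delta)$-interleaved, and $e+\delta\le N+32L\Phi(r)^\alpha$ by (2). ∎

*Proof of Theorem 4.2.* For an admissible calibration, (4) holds and $\Phi(r)\le5\sqrt d\,\Phi_2(h)$. Proposition 4.1 and Lemma 5.4 give the claim. Otherwise $\varepsilon_2(n^-)\ge c(d,R)$, and the error is at most $\kappa+1$. ∎

### 5.2 Proof of Theorem 4.6

By Lemma 5.4, $e\le\bar e$ with probability at least $1-1/n$. We work on this event. Since $D\le A\varepsilon_1(n^-)^{1/\alpha}$, we may assume $h_0\ge5D$. Lemma 5.2 gives

$$f(x)-e\le\hat g(x)\le\max_{|x'-x|\le2r}f(x')+e.\tag{8}$$

*Every candidate is near a mode.* Let $x$ be a candidate. There is $x'$ within $2r$ of $x$ with $f(x')\ge\hat g(x)-e$. On the sphere of radius $2D$ around $x$, we have $f<\hat g(x)-e$. A maximizer $x^*$ of $f$ on $\overline B(x,2D)\cap Q$ is therefore a mode, and

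$$\hat g(x)-e\le f(x')\le f(x^*)\le\hat g(x)+e.$$

By A4, $|x'-x^*|\le(2e/C)^{1/\alpha}$. Thus $|x-x^*|\le D$ and $|\hat g(x)-f(x^*)|\le e$.

*Every mode is near a candidate.* Let $x_i$ be a mode. On $\overline B(x_i,3D)\cap Q$, (8) and A4 give

$$\hat g(x')\le f(x_i)+e-C(|x'-x_i|-2r)_+^\alpha.$$

A maximizer $x$ of $\hat g$ on this set has $\hat g(x)\ge f(x_i)-e$, so $|x-x_i|\le D$. If $|x'-x|=2D$, then $|x'-x_i|\ge D$, and so $\hat g(x')\le\hat g(x)-3\bar e$. Hence $x$ is a candidate.

By A4, distinct modes are more than $5D$ apart. Candidates near the same mode are within $2D$ of each other, while candidates near different modes are more than $3D$ apart. The selection keeps exactly one per mode. ∎

### 5.3 Proof of Theorems 4.3 and 4.7

It is enough to treat finite $\Phi$. Indeed, if $\Phi\equiv\infty$, the profile $\max(\chi,\tau)$ defines a smaller class and has a finite integral. For fixed $n$, its rates $\varepsilon_j(n^+)$ equal one when $\tau>0$ is small enough.

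#### 5.3.1 A hidden horn

Translate $Q$ to $[-1/2,1/2]^d$. Write $x=(z,y)\in\mathbb R^{d-1}\times\mathbb R$, and let $e_1$ and $e_y$ be the unit vectors along $z_1$ and $y$. Set $\eta=1/100$. Take $j=2$ for Theorem 4.3 and $j=1$ for Theorem 4.7. Let $h$ now be the largest number with $h\le h_j(n^+)$ and $\Phi_j(h)\le1/100$. Put $\Theta=1$ if $d\ge3$, and $\Theta=\log^2(1/h)$ if $d=2$. Then

$$\Phi_j(h)\ge\varepsilon_j(n^+)^{1/\alpha}/100,\qquad n\,\Phi_j(h)^{2\alpha}h^d\,\Theta\le1.\tag{9}$$

For $d=2$ and $h<1/n$, the second bound follows from $h\log^2(1/h)\le1$. In all other cases it follows from the definition of $h_j$. Let $\ell=\Phi(h)/8$, so that $25h\le\ell\le1/800$. The next two lemmas provide the radius and the axis of the horn.

**Lemma 5.5.** *There is an increasing $C^1$ function $\rho$ on $[0,1/4]$, of class $C^2$ on $(0,1/4]$, with $\rho(0)=0$, $\rho(\ell)\le h$ and $\rho(1/4)>R$, such that on $(0,1/4]$*

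$$2\chi(\rho)\le\rho'\le\eta,\qquad0\le\rho\rho''\le2\eta^2.$$

**Lemma 5.6.** *There is a smooth random function $W:\mathbb R\to\mathbb R^{d-1}$, zero on $(-\infty,0]$, with $|W'|,|W''|\le\eta/24$, which has the following property. Let $\widetilde W$ be an independent copy, and let $Y$ count the integers $k\in[0,\ell/h]$ with $|W(k)-\widetilde W(k)|\le3$. Then $\mathbb Ee^{\theta Y}\le(1-A\theta\Theta)^{-1}$ for $0\le\theta<1/(A\Theta)$, where $A=A(d)$.*

For either sign, define

$$\xi(t)=\pm\frac{\eta\ell}{12}\Big(1-\frac t\ell\Big)_+^3e_1+hW\Big(\frac{\ell-t}h\Big),\qquad\gamma(t)=(\xi(t),t),$$

$$T_\xi=\bigcup_{0\le t\le1/4}\overline B(\gamma(t),\rho(t)).$$

We have $|\xi'|\le\eta$, $|\xi''|\le\eta/h$, and $\xi=0$ on $[\ell,1/4]$. The balls with $t\ge\ell$ form a deterministic set $T_*$. The remaining part $T_\xi\setminus T_*$ has volume at most $(4\ell)^d\le1/40000$. The **tip** $\gamma(0)$ satisfies

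$$\pm\xi_1(0)\ge\eta\ell/24,\qquad |x-\gamma(0)|\le2y\quad\text{for }x=(z,y)\in T_\xi.\tag{10}$$

**Lemma 5.7.** *Let $F_0\ge1$ be a bounded deterministic function on $Q$. Let $0\le u_\xi\le\vartheta$ vanish outside $T_\xi\setminus T_*$. Let $f_0$ and $f_\xi$ be the densities proportional to $F_0$ and $F_0+u_\xi$. If $n\vartheta^2h^d\Theta\le c(d)$, then for either sign the mixture $\mathbb E_\xi\mathbb P^n_{f_\xi}$ is within $1/10$ of $\mathbb P_{f_0}^n$ in total variation.*

*Proof.* Let $\tilde\xi$ be an independent copy of $\xi$. Write $V=\int F_0\ge1$, $v=\int u_\xi$ and $\tilde v=\int u_{\tilde\xi}$. Then

$$\int\frac{f_\xi f_{\tilde\xi}}{f_0}=\frac{V\big(V+v+\tilde v+\int u_\xi u_{\tilde\xi}/F_0\big)}{(V+v)(V+\tilde v)}\le1+\int u_\xi u_{\tilde\xi}.$$

A point where $u_\xi u_{\tilde\xi}>0$ is within $h$ of both $\gamma(t)$ and $\tilde\gamma(t')$, for some $t,t'\le\ell$. Put $k=\lfloor(\ell-t)/h\rfloor$ and $t_k=\ell-kh$. The point is within $3h$ of $\gamma(t_k)$, and $|\xi(t_k)-\tilde\xi(t_k)|\le2h+4\eta h\le3h$. Therefore $\int u_\xi u_{\tilde\xi}\le\vartheta^2(6h)^dY$.

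The second moment of the likelihood ratio of the mixture is thus at most $\mathbb E\exp(n\vartheta^2(6h)^dY)$. By Lemma 5.6, this is at most $1+1/25$ for small $c(d)$. The Cauchy–Schwarz inequality gives the claim. ∎

#### 5.3.2 The crevice, and the proof of Theorem 4.3

Let $w=\eta^2\ell/100$ and $\Lambda=\Phi(2w)/8$. By concavity, $c\,\Phi_2(h)\le\Lambda\le\Phi_2(h)/8$. Define $b(y)=0$ for $y\le-\Lambda$, and on $[-\Lambda,0]$ by $\Phi(2b(y))=8(y+\Lambda)$. Then $b(0)=w$ and $b'=4\chi(2b)$ on $(-\Lambda,0]$. The **ground**

$$G=\{(z,y):y\le0,\ |z_1|\ge b(y)\}$$

is a half-space with a crevice of half-width $w$ and depth $\Lambda$. By (10), the horn meets $G$ only at its tip. The tip lies to the left or to the right of the crevice, according to the sign.

**Lemma 5.8.** *Let $H=T_\xi$, or let $j=2$ and $H=T_\xi\cup G$. The partition $M_1=\operatorname{int}(H\cap Q)$, $M_2=(\operatorname{int}Q)\setminus H$ satisfies A3.*

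*Proof of Theorem 4.3.* Let

$$g(z,y)=\min\big\{2,\ (1+y/\Lambda)_+\big(1+(-4z_1-1)_+\big)\big\},\qquad g_\xi=g\,\mathbf 1_{T_\xi\cup G}.$$

Let $f_\xi$ be proportional to $1+\vartheta g_\xi$, where $\vartheta=\beta\Lambda^\alpha$ and $\beta=\beta(d,L)\le\min(1/2,L/3)$. On $Q$, the function $g$ takes values in $[0,2]$ and is $3/\Lambda$-Lipschitz. Its α-Hölder constant is therefore at most $3\Lambda^{-\alpha}$. By Lemma 5.8, $f_\xi\in S(\chi)$.

We compute $\operatorname{dgm}_0(g_\xi)$. For $\lambda\le0$, the superlevel set is $Q$. For $0<\lambda\le2$, it consists of three compact parts.

- The left bank appears at level $2$. It is path connected: one can move to $z_1=-1/2$, and then up to $y=0$, without decreasing $g$.
- The right bank appears at level $1$. It is path connected in the same way, using $z_1=1/2$.
- The part in the horn appears at level $2$. It is path connected: one can move parallel to $\gamma$ up to the last ball, where $g=2$.

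The crevice separates the two banks at all positive levels. The horn joins one bank at level $1$, through its tip. Writing points as (birth, death), the diagrams are

$$\{(2,-\infty),(2,1),(1,0)\}\ \text{ for the sign }-,\qquad\{(2,-\infty),(2,0)\}\ \text{ for the sign }+.$$

Any matching of the point $(2,0)$ costs at least $1$. The normalizing constants lie in $[1,2]$ and differ by at most $\vartheta/20000$. So any two densities of opposite signs have diagrams more than $2\vartheta/5$ apart. They have three and two bars respectively, all of length at least $\vartheta/2$.

Apply Lemma 5.7 with $F_0=1+\vartheta g\mathbf 1_{T_*\cup G}$ and amplitude $2\vartheta$. Its condition follows from (9) if $\beta$ is small. The two mixtures are then within $1/5$ of each other in total variation. Every rule for guessing the sign therefore errs with probability at least $2/5$ under some $f_\xi$. An estimate of the diagram within $\vartheta/5$, or a correct count of its bars, would determine the sign. Finally, $\vartheta\ge c\,\varepsilon_2(n^+)$ by (9). ∎

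#### 5.3.3 Proof of Theorem 4.7

Let $\beta=\beta(d,L)\le\min\{L/17,1/(16\sqrt d)\}$, and put

$$B_1(x)=2-\beta|x-\gamma(1/4)|^\alpha,\qquad B_2(x)=2-\beta(\ell+|x-\gamma(\ell)|)^\alpha,$$

$$p_s(x)=8\beta\,(s^\alpha-|y|^\alpha)_+\mathbf 1_{T_\xi}(x).$$

The functions $B_1$ and $B_2$ do not depend on $\xi$. Consider the three families

$$F^{(1)}=B_1+p_{\ell/2},\qquad F^{(2)}=B_2+p_{2\ell},\qquad F^{(3)}=B_2+p_{2\ell}+p_{\ell/2},$$

with the sign $-$ in $F^{(2)}$ and the sign $+$ in the other two. All take values in $[1,3]$. After normalization they belong to $S(\chi)$, by Lemma 5.8. So does $B_1$, with a single piece.

*The modes.* Let $x\in\overline B(\gamma(t),\rho(t))$ with $t>0$, and suppose that the added term is positive at $x$. Move along $\gamma(t')+(x-\gamma(t))\rho(t')/\rho(t)$, with $t'$ decreasing from $t$. This path stays in the horn, has speed at most $1+2\eta$, and lowers $y$ at rate at least $1-\eta$. The added term has slope at least $4\beta\alpha\ell^{\alpha-1}$ in $-y$, while the background has slope at most $\beta\alpha\ell^{\alpha-1}$ there. So $x$ is not a mode.

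Where the added term vanishes, a mode must be a local maximum of the background. Hence the only possible modes are the tip and, for $F^{(1)}$, the point $\gamma(1/4)$.

*Assumption A4.* Let $\Delta=|x-\gamma(0)|$. By (10),

$$p_s(\gamma(0))-p_s(x)\ge8\beta\min(\Delta/2,s)^\alpha.$$

For $\Delta\le2s$, this exceeds the variation of the background by at least $3\beta\Delta^\alpha$. For $s=2\ell$ and $\Delta>4\ell$, we have

$$B_2(\gamma(0))-B_2(x)\ge\beta\big((\Delta/2)^\alpha-(3\ell)^\alpha\big),$$

so the total drop is at least $\beta\Delta^\alpha/2$. After normalization, A4 holds with $C=\beta/6$. It holds for every $h_0$ for $B_1$, $F^{(2)}$ and $F^{(3)}$, which are unimodal. It holds for $h_0\le\ell/2$ for $F^{(1)}$, which is bimodal.

*Conclusion.* The added terms are at most $24\beta\ell^\alpha$, so Lemma 5.7 applies for small $\beta$, by (9). Also $\ell\ge\varepsilon_1(n^+)^{1/\alpha}/800$. Taking $F_0=B_1$ proves part 1.

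Taking $F_0=B_2+p_{2\ell}\mathbf 1_{T_*}$ shows that the mixtures for $F^{(2)}$ and $F^{(3)}$ are within $1/5$ in total variation. Their modes are at least $\eta\ell/12$ apart, by (10). At the tip, $p_{\ell/2}\ge4\beta\ell^\alpha$, while $B_2(\gamma(0))$ varies with $\xi$ by at most $\eta\beta\ell^\alpha$. The normalizing constants differ by at most $24\beta\ell^\alpha/40000$. The heights therefore differ by at least $\beta\ell^\alpha$. Part 2 follows by reduction to guessing the sign, as above. ∎

## 6 Discussion

The integral of the reciprocal critical function decides whether persistence can be inferred across discontinuities, and it also gives the rate. It enters once for the modes and twice for the way in which they merge. A positive μ-reach hides this difference, because $\Phi$ is then linear.

Some questions remain. Our bounds differ by a logarithmic factor in the plane, and also for profiles that vanish more slowly than $1/\log(1/s)$. The planar gap has the same origin as the one in path detection [1]. Our lower bound for diagrams is in degree zero, so a single higher degree might be easier. Finally, the optimal calibration uses $\alpha$ and $\chi$. Corollary 4.5 removes this dependence at the cost of a worse exponent, and we do not know whether some loss is necessary.

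## References

[1] E. Arias-Castro, E. Candès, H. Helgason, O. Zeitouni. Searching for a trail of evidence in a maze. *Ann. Statist.* 36, 2008.

[2] E. Arias-Castro, W. Qiao, L. Zheng. Estimation of the global mode of a density: minimaxity, adaptation, and computational complexity. *Electron. J. Stat.* 16, 2022.

[3] I. Benjamini, R. Pemantle, Y. Peres. Unpredictable paths and percolation. *Ann. Probab.* 26, 1998.

[4] O. Bobrowski, S. Mukherjee, J. Taylor. Topological consistency via kernel estimation. *Bernoulli* 23, 2017.

[5] J. Bolte, A. Daniilidis, A. Lewis, M. Shiota. Clarke subgradients of stratifiable functions. *SIAM J. Optim.* 18, 2007.

[6] P. Bubenik, G. Carlsson, P. Kim, Z. Luo. Statistical topology via Morse theory, persistence and nonparametric estimation. *Contemp. Math.* 516, 2010.

[7] P. Burman, W. Polonik. Multivariate mode hunting: data analytic tools with measures of significance. *J. Multivariate Anal.* 100, 2009.

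[8] F. Chazal, D. Cohen-Steiner, A. Lieutier. A sampling theory for compact sets in Euclidean space. *Discrete Comput. Geom.* 41, 2009.

[9] F. Chazal, V. de Silva, M. Glisse, S. Oudot. *The Structure and Stability of Persistence Modules.* Springer, 2016.

[10] D. Cohen-Steiner, A. Commaret. Persistent intrinsic volumes. arXiv:2407.14469.

[11] D. Cohen-Steiner, H. Edelsbrunner, J. Harer, D. Morozov. Persistent homology for kernels, images, and cokernels. *SODA*, 2009.

[12] S. Dasgupta, S. Kpotufe. Optimal rates for k-NN density and mode estimation. *NeurIPS*, 2014.

[13] O. Häggström, E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in 2+ε dimensions. *Ann. Probab.* 26, 1998.

[14] H. Henneuse. Persistence diagrams estimation of multivariate piecewise Hölder-continuous signals. *J. Mach. Learn. Res.* 27(31), 2026.

[15] H. Henneuse. Persistence diagram estimation: beyond plug-in approaches. arXiv:2405.18005.

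[16] H. Henneuse. Persistence-based modes inference. arXiv:2407.15449.

[17] H. Jiang, S. Kpotufe. Modal-set estimation with an application to clustering. *AISTATS*, 2017.

[18] J. Kim, J. Shin, F. Chazal, A. Rinaldo, L. Wasserman. Homotopy reconstruction via the Čech complex and the Vietoris–Rips complex. *SoCG*, 2020.

[19] A. Singh, C. Scott, R. Nowak. Adaptive Hausdorff estimation of density level sets. *Ann. Statist.* 37, 2009.

[20] E. Parzen. On estimation of a probability density function and mode. *Ann. Math. Statist.* 33, 1962.

[21] I. Steinwart. Fully adaptive density-based clustering. *Ann. Statist.* 43, 2015.

## Appendix A. Proof of Lemma 5.5

By (3), there is a continuous nondecreasing function $k$ with $2\chi\le k\le\eta$, equal to $2\chi$ on $(0,h/2]$ and to $\eta$ on $[h,\infty)$. Let $\Xi(s)=s^{-1}\int_s^{2s}k$. Then

$$k(s)\le\Xi(s)\le k(2s),\qquad s\,\Xi'(s)=2k(2s)-k(s)-\Xi(s)\in[0,2\eta].$$

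Let $\rho$ be the inverse of $s\mapsto\int_0^sdu/\Xi(u)$. Then $\rho'=\Xi(\rho)$, which gives both differential inequalities. The time $t_h$ at which $\rho=h$ satisfies

$$\ell\le\frac{\Phi(h/2)}4=\int_0^{h/4}\frac{du}{2\chi(2u)}\le t_h\le\frac{\Phi(h)}2\le\frac18.$$

After $t_h$ we have $\rho'=\eta$, so $\rho(1/4)\ge\eta/8>R$. ∎

## Appendix B. Proof of Lemma 5.6

This is a smooth version of the multiscale constructions of [3, 13]. Let $\omega$ be a smooth function supported in $[0,3]$ and equal to one on $[1,2]$. Let $J=\lceil\log_2(\ell/h)\rceil$. Put $a_q=(q+1)^{-2}$ if $d\ge3$, and $a_q=1/(J+1)$ if $d=2$. With $U_{q,i}$ independent and uniform on $[-1,1]^{d-1}$, set

$$W(s)=c_0\sum_{q=0}^Ja_q2^q\sum_{i\ge0}U_{q,i}\,\omega(2^{-q}s-i).$$

At most three terms of each scale are active at a point, and $\sum a_q\le2$. The derivative bounds therefore hold for small $c_0=c_0(d)$.

Let $Y_k$ be the indicator of $|W(k)-\widetilde W(k)|\le3$. It is measurable with respect to the σ-field $\mathcal G_k$ generated by $\widetilde W$ and the $U_{q,i}$ with $i2^q<k$. For $k+2\le k'\le\ell/h$, choose $q$ with $2^{q+1}\le k'-k<2^{q+2}$, and let $i=\lfloor2^{-q}k'\rfloor-1$. Then $i2^q>k$ and $\omega(2^{-q}k'-i)=1$. Given all variables other than $U_{q,i}$, the vector $W(k')$ is uniform on a cube of side $2c_0a_q2^q$. Hence

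$$\mathbb E\Big[\sum_{k\le k'\le\ell/h}Y_{k'}\,\Big|\,\mathcal G_k\Big]\le2+\sum_{q=0}^J2^{q+1}\Big(\frac3{c_0a_q2^q}\Big)^{d-1}\le A\Theta.$$

We conclude by Khas'minskii's argument. For every integer $p\ge1$, successive conditioning gives

$$\mathbb EY^p\le p!\sum_{k_1\le\dots\le k_p}\mathbb E\,Y_{k_1}\cdots Y_{k_p}\le p!\,(A\Theta)^p.$$

Summing the exponential series proves the lemma. ∎

## Appendix C. Proof of Lemma 5.8

Write $T=T_\xi$. In Steps 1 to 5 we bound $|\nabla_{\partial H}(x)|$ at a point $x$ with $s=d_{\partial H}(x)\in(0,R)$, using (1). Step 6 deals with the faces of $Q$.

**Step 1: inside the horn.** Let $\delta(x)=\max_t\{\rho(t)-|x-\gamma(t)|\}$. Clearly $d_{\partial T}\ge\delta$ on $T$. We prove equality on $\operatorname{int}T$. By continuity, we may assume that $x$ is not on the axis.

Let $t$ be a maximizer, which is necessarily positive, and let $\nu=(x-\gamma(t))/|x-\gamma(t)|$. For $0<\tau\le\rho(t)/4$, set

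$$q=\gamma(t)+(\rho(t)+\tau)\nu,\qquad E(u)=|q-\gamma(u)|^2-(\rho(u)+\tau)^2.$$

Then $E(t)=0$. The first-order condition at $t$ gives $E'(t)(u-t)\ge0$ for all $u\in[0,1/4]$.

If $|u-t|\le3\rho(t)$, then $|q-\gamma(u)|\le5\rho(u)$ and $\tau\le\rho(u)$. Moreover $\rho|\gamma''|\le\eta$ everywhere, because $\rho\le h$ wherever $\gamma''\ne0$. Thus

$$\tfrac12E''=|\gamma'|^2-\langle q-\gamma,\gamma''\rangle-\rho'^2-(\rho+\tau)\rho''\ge1-5\eta-5\eta^2>0,$$

and $E(u)\ge0$ in this range. If $|u-t|\ge3\rho(t)$, then directly

$$|q-\gamma(u)|\ge|u-t|-\tfrac54\rho(t)\ge\tfrac54\rho(t)+\eta|u-t|\ge\rho(u)+\tau.$$

So $q\notin T$, and $d_{\partial T}(x)\le|x-q|=\delta(x)+\tau$. Letting $\tau\to0$ proves equality.

Now take any $x\in\operatorname{int}T$ with $s<R$, and a maximizer $t$. If $x\ne\gamma(t)$, moving towards $\gamma(t)$ increases $\delta$ at unit rate. If $x=\gamma(t)$, then $\rho(t)=s<R$, so $t<1/4$. Moving up the axis then increases $\delta$ at rate at least $\rho'(t)/|\gamma'(t)|\ge\chi(s)$. In both cases, $|\nabla_{\partial H}(x)|\ge\chi(s)$.

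**Step 2: inside the ground.** By symmetry, suppose that $z_1(x)\ge0$. The closure of the complement of $G$ is preserved by increasing $y$, by decreasing $|z_1|$, by reflecting $z_1$, and by translating the other coordinates. Every normal at $x$ is therefore a nonnegative combination of $e_1$ and $-e_y$. The vector $(e_1-e_y)/\sqrt2$ shows that the gradient has norm at least $1/\sqrt2$.

**Step 3: outer normals of the ground.** Let $x\notin G$ with $z_1(x)\ge0$. Let $q$ be a nearest point of $G$, at height $y_q$ and distance $s$, with normal $\nu$. Since $G$ is preserved by lowering $y$, we have $\nu_y\ge0$. If $z_1(x)\ge b(y_q)$, then $\nu=e_y$. Otherwise $q$ lies on the wall of the crevice, and

$$s|\nu_1|=b(y_q)-z_1(x)\le b(y_q)\le w.\tag{11}$$

Sliding $q$ down the wall cannot reduce the distance, so $\nu_y\ge b'(y_q)|\nu_1|$. If $|\nu_1|\ge1/2$, then $2b(y_q)\ge s$, and so $\nu_y\ge2\chi(s)$. If $|\nu_1|<1/2$, then $\nu_y\geq\sqrt3/2$. In all cases, $\nu_y\ge2\chi(s)$.

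**Step 4: outer normals of the horn.** For $x\notin T$, these are the vectors $\nu=(x-\gamma(t))/|x-\gamma(t)|$, where $t$ minimizes $|x-\gamma(t)|-\rho(t)$. The first-order conditions give $\nu_y\le\eta$ if $t<1/4$, and $\nu_y\ge-2\eta$ if $t>0$. For two minimizers $t<t'$, it follows that

$$t'-t\le2\eta\,\big(|x-\gamma(t)|+|x-\gamma(t')|\big).$$

The Euclidean inequality $\big|a/|a|-a'/|a'|\big|\le2|a-a'|/(|a|+|a'|)$ then shows that any two normals differ by at most $5\eta$. If all nearest points of $H$ lie in $T$, the gradient has norm at least $1-5\eta$.

**Step 5: nearest points on both.** A point of the ball of parameter $t$ has $y\ge(1-\eta)t$ and $|z_1|\ge\eta\ell/24-2\eta t$. Distinguishing $t\ge\eta\ell/40$ from $t<\eta\ell/40$, we find that $T$ is at distance at least $\eta\ell/41$ from the crevice. So either the ground normals equal $e_y$, or $s\ge\eta\ell/82$ and (11) gives $|\nu_1|\le\eta$. In both cases they are within $2\eta$ of $e_y$.

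Every horn normal has $\nu_y\ge-2\eta$. This includes the case $t=0$: the tip lies on the flat part of the ground, where the normal is $e_y$. Fix a horn normal $\nu$ and let $v=(\nu+e_y)/2$. By Step 4, the scalar product of $v$ with every normal is at least $(1-7\eta)/2\ge\chi(s)$.

**Step 6: the faces.** Let $K$ be $\partial M_1$, $\partial M_2$ or their union, and let $x\in Q$ with $s=d_K(x)\in(0,R)$. The projection onto $Q$ maps $\partial H$ into itself, so the points of $\partial H$ nearest to $x$ lie in $Q$, hence in $K$. If $x$ lies in a piece whose boundary is part of $K$, then $B(x,s)$ lies in that piece. Otherwise all points of $K$ nearest to $x$ lie on $\partial H$. Each normal of $K$ at $x$ is thus a normal of $\partial H$ or the inward normal of a face. If no face is involved, Steps 1 to 5 apply.

Otherwise, no nearest point lies on $T$, which is at distance more than $1/5$ from the faces. The face normals $\nu^1,\dots,\nu^k$ are mutually orthogonal. They are also orthogonal to any normals of $\partial G$ that are involved: $G$ is invariant in $z_2,\dots,z_{d-1}$, and its boundary is flat near $z_1=\pm1/2$ and far from $y=\pm1/2$. By Steps 2 and 3, some $v_0$ in the span of these normals of $\partial G$, with $|v_0|\le1$, has scalar product at least $2\chi(s)$ with each of them. We take $v_0=0$ if there are none. The vector

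$$v=\tfrac12v_0+\chi(s)(\nu^1+\dots+\nu^k)$$

has norm at most one, by (3). Its scalar product with every normal is at least $\chi(s)$. ∎

## Appendix D. Proof of Corollary 4.5

We use the nonsmooth Kurdyka–Łojasiewicz inequality of [5], in the following form. Let $u\ge0$ be Lipschitz and globally subanalytic, and fix a bounded set. There are $R>0$ and an increasing subanalytic function $\psi$, continuous on $[0,R)$ and $C^1$ on $(0,R)$, with $\psi(0)=0$, such that every Clarke subgradient at a point of that set with $0<u<R$ has norm at least $1/\psi'(u)$.

By Puiseux expansion, $\psi'(s)\le As^{1/p-1}$ near zero, for some $p\ge1$. The Clarke subdifferential of $d_K$ is the convex hull of the normals. There are finitely many sets $K$ in A3, so a density with subanalytic pieces belongs to some $S(\chi)$ with $\Phi(s)\le As^{1/p}$ on $[0,1]$.

Take $h=1/\lceil n^{1/(2d)}\rceil$ and $m=\lceil\log n\rceil$. For each integer $2\le q\le\log\log n$, let $\widehat D^{(q)}$ be the estimator of Section 4.1 with $r=h^{1/q}$. Let $\widehat D_n=\widehat D^{(\hat q)}$, where $\hat q$ is the smallest $q$ such that

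$$d_b(\widehat D^{(q)},\widehat D^{(q')})\le2h^{1/q'^2}\quad\text{for all }q\le q'\le\log\log n.$$

If the range of $q$ is empty, return any diagram.

Put $q_0=\lceil2p/\alpha\rceil$. For large $n$, condition (4) holds for all $q_0\le q\le\log\log n$. By Proposition 4.1 and Lemma 5.4, with probability at least $1-1/n$, all these $q$ satisfy

$$d_b(\widehat D^{(q)},\operatorname{dgm}(f))\le A\big(n^{-1/4}+h^{2/q^2}\big)\le h^{1/q^2}.$$

The last inequality holds for large $n$, because $n^{-1/4}\le Ah$ and $h^{1/(\log\log n)^2}\to0$. On this event $\hat q\le q_0$, so the error of $\widehat D_n$ is at most $3h^{1/q_0^2}$. Any $\theta<1/(2dq_0^2)$ is therefore suitable. ∎
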